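\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Short proofs of Talagrand's inequality]{Short proofs of Talagrand's inequality for optimal stopping and backward diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Bartl and Tangpi on Talagrand's $T_2$ inequality, in the uniform norm, for optimal stopping and for backward stochastic differential equations. Optimal stopping is treated by backward induction. For Lipschitz equations we resample the past of the Brownian motion and integrate by parts once, and the quadratic case follows from the Lipschitz one. Shifted canonical spaces, reflected equations, convex duality and the theory of quadratic equations are not needed. We also correct the constants, including that of the companion result on forward equations, and show by examples that corrections are necessary.
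\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Notation}
Let $\Omega$ be the space of continuous paths $\omega\colon[0,T]\to\mathbb{R}^d$ with $\omega(0)=0$, normed by $\|\omega\|_\infty=\sup_t|\omega(t)|$. We write $W$ for the coordinate process, $P$ for the Wiener measure and $(\mathcal{F}_t)$ for the completed filtration of $W$. Note that $P$ charges every nonempty open subset of $\Omega$. Vectors carry the Euclidean norm and matrices the Hilbert--Schmidt norm. A probability measure $\mu$ on $C([0,T],\mathbb{R}^m)$ satisfies $T_2(C)$ if
\[
\mathcal{W}_2(\mu,\nu)^2\le C\,H(\nu|\mu)\quad\text{for every probability measure }\nu .
\]
Here $\mathcal{W}_2(\mu,\nu)^2$ is the infimum of $E[\|X-X'\|_\infty^2]$ over all pairs with $X\sim\mu$ and $X'\sim\nu$. The entropy $H(\nu|\mu)$ equals $\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise.

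\subsection{Main results}
Our aim is to simplify the proofs of Theorems 1.1, 1.3 and 1.4 of Bartl and Tangpi \cite{BT}. These are Theorems \ref{thm:stop}--\ref{thm:quad} below, where the hypotheses are the same or weaker. (Numbering and constants of \cite{BT} refer to the arXiv version.)

Our constants differ from the printed ones in two respects: all have a factor $T$, and for systems of equations there is one more exponential factor. Without either change the statements are false, see Section \ref{sec:const}. For real-valued processes and $T\le1$, the constants in these three theorems are at most those of \cite{BT}.

\subsubsection{Optimal stopping}\hfill\\
We begin with the Snell envelope of a Lipschitz reward.

\begin{theorem}[Optimal stopping]\label{thm:stop}
Let $\Gamma$ be a real-valued, adapted and continuous process, and suppose that each $\Gamma_t\colon\Omega\to\mathbb{R}$ is $L_\Gamma$-Lipschitz. Then
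\[
S_t:=\mathop{\mathrm{ess\,sup}}_{\tau\text{ stopping time},\ t\le\tau\le T}E[\Gamma_\tau|\mathcal{F}_t]
\]
has a continuous version, whose law satisfies $T_2(2TL_\Gamma^2)$.
\end{theorem}

\subsubsection{Backward diffusions}\hfill\\
The next two results concern the equation
\begin{equation}\tag{BSDE}\label{eq:bsde}
Y_t=F+\int_t^Tg_s(Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T],
\end{equation}
for a continuous adapted process $Y$ and a progressive process $Z$.

\begin{theorem}[Lipschitz generators]\label{thm:lip}
Let $m\ge1$ and suppose that
\begin{enumerate}[(A)]
\item $g\colon[0,T]\times\Omega\times\mathbb{R}^m\times\mathbb{R}^{m\times d}\to\mathbb{R}^m$ is progressive, $E\int_0^T|g_t(\cdot,0,0)|^2dt<\infty$, and
\[
|g_t(\omega,y,z)-g_t(\omega',y',z')|\le L_g\big(\|\omega-\omega'\|_\infty+|y-y'|\big)+K|z-z'|;
\]
\item $F\colon\Omega\to\mathbb{R}^m$ is $L_F$-Lipschitz.
\end{enumerate}
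Then \eqref{eq:bsde} has a unique square integrable solution, and the law of $Y$ satisfies $T_2(2T\Lambda^2)$, where
\[
\Lambda:=(L_F+TL_g)e^{\kappa T},\qquad
\kappa:=\begin{cases}L_g&\text{if }m=1,\\ L_g+K^2/2&\text{if }m\ge2.\end{cases}
\]
\end{theorem}

The setting of \cite{BT} is $K=L_g$. We keep the two constants apart because $\Lambda$ does not involve $K$ when $m=1$. This is the reason why the next theorem holds.

\begin{theorem}[Quadratic generators]\label{thm:quad}
Let $m=1$ and suppose that
\begin{enumerate}[(A)]
\item $g\colon[0,T]\times\mathbb{R}^d\to\mathbb{R}$ is Borel, and $z\mapsto g_t(z)$ is Lipschitz on every ball, uniformly in $t$;
\item $|g_t(z)|\le C(1+|z|^2)$ for some $C$;
\item $F\colon\Omega\to\mathbb{R}$ is $L_F$-Lipschitz.
\end{enumerate}
Then \eqref{eq:bsde} has a unique solution for which $\|Y\|_\infty$ has exponential moments of all orders, and the law of $Y$ satisfies $T_2(2TL_F^2)$.
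\end{theorem}

\begin{remark}
In \cite{BT} the generator is convex, nonnegative and superlinear and satisfies (B), and $F$ is bounded from below. This is a special case: a convex function with $|g_t|\le M$ on the ball of radius $r+1$ is $2M$-Lipschitz on the ball of radius $r$.

The class of solutions, left implicit in \cite{BT}, is that of Briand and Hu \cite{BH}, on which the proof there relies. Some restriction is needed. For $g(z)=|z|^2/2$ and $F=0$, every continuous local martingale $N\ge0$ with $N_T=0$ gives a solution $Y=\log(1+N)$.
\end{remark}

\subsubsection{Forward diffusions}\hfill\\
For completeness we include \cite[Theorem 1.8]{BT}, on the scalar equation
\begin{equation}\tag{SDE}\label{eq:sde}
dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dW_t,\qquad X_0=x_0.
\end{equation}
Its original proof is already short, and we claim no new method here. We drop one integrability hypothesis and correct the constant.

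\begin{theorem}[Measurable drift]\label{thm:sde}
Suppose that $b\colon[0,T]\times\mathbb{R}\to\mathbb{R}$ and $\sigma\colon[0,T]\times\mathbb{R}\to\mathbb{R}^d$ are Borel and $C^1$ in time, and that
\begin{enumerate}[(A)]
\item $|\sigma|$ is bounded and bounded away from zero, and each $\sigma_t$ is $L_\sigma$-Lipschitz;
\item for $h:=b/|\sigma|^2$, the numbers $c_1:=\sup_t\|h_t\|_{L^1}$, $c_2:=\sup_t\|h_t\|_{L^\infty}$ and $c_3:=\sup_t\|\partial_th_t\|_{L^1}$ are finite.
\end{enumerate}
Then \eqref{eq:sde} has a unique strong solution, and its law satisfies $T_2(C_x)$ with
\[
C_x:=6T\|\sigma\|_\infty^2\exp\big(4c_1+3T^2c_3^2+12T\ell^2\big),\qquad \ell:=2c_2\|\sigma\|_\infty+L_\sigma .
\]
\end{theorem}

\subsection{Related literature}
The inequality $T_2$ is due to Talagrand \cite{Tal} for Gaussian vectors and to Feyel and \"Ust\"unel \cite{FU} for the Wiener measure. Djellout, Guillin and Wu \cite{DGW} proved its stability under Lipschitz maps and treated forward equations by a Girsanov coupling; see \cite{Pal,Ust} for the uniform norm and \cite{BMT,SYZ} for irregular drifts in several dimensions. That coupling is applied to a class of scalar Lipschitz backward equations in \cite{BBM}.

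The plan of showing that $S$ and $Y$ are Lipschitz functions of the Brownian path belongs to Bartl and Tangpi, and we keep it. What changes is the proof of the Lipschitz property, which is where the work lies. For $S$, they identify the essential supremum with a pointwise supremum by pasting nearly optimal stopping times, and they take continuity from the theory of reflected equations. One induction gives both properties below. For Lipschitz generators, they transfer the equation to a shifted space for almost every past, whereas we compare two equations on one probability space. For quadratic generators, they combine Kobylanski's existence theorem, dual representations, a rescaled dynamic programming formula and a stability theorem. We use Theorem \ref{thm:lip} in place of all of these.

The devices we use have earlier sources. Propagating Lipschitz bounds through the discrete Snell recursion is familiar from numerical analysis, see Bally and Pag\`es \cite{BP}. Resampling a piece of the Brownian path in a backward equation is the decoupling method of Geiss, Geiss and Gobet \cite{GGG} and Geiss and Ylinen \cite{GY}, who derive $L^p$ regularity from it. Our point is that resampling all of $[0,t]$ moves the path by an amount known at time $t$, which gives an almost sure bound. Adjoint equations are classical, see \cite{EPQ}. Bounding $Z$ in order to truncate the generator is done in \cite{BE,CN} by Malliavin calculus; see also \cite{CS} for convex generators. We read such a bound off the Lipschitz property of $Y$. The exponential transform in our uniqueness proof is standard \cite{Kob,BH}.

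\subsection{Organization of the paper}
Section \ref{sec:main} contains the proofs of Theorems \ref{thm:stop} and \ref{thm:lip}, and Section \ref{sec:quad} deduces Theorem \ref{thm:quad}. The forward equation is treated in Section \ref{sec:sde}. Section \ref{sec:const} gives the examples on the constants.

\section{The proofs of Theorem \ref{thm:stop} and Theorem \ref{thm:lip}}\label{sec:main}

Besides textbook martingale theory and It\^o calculus, Theorems \ref{thm:stop}--\ref{thm:quad} need two classical results.
\begin{enumerate}[(I)]
\item (Pardoux and Peng \cite{PP}.) If $F\in L^2$, and $g$ is progressive and uniformly Lipschitz in $(y,z)$ with $E\int_0^T|g_t(\cdot,0,0)|^2dt<\infty$, then \eqref{eq:bsde} has exactly one solution with $E[\|Y\|_\infty^2+\int_0^T|Z_t|^2dt]<\infty$.
\item (F\"ollmer \cite{Fol}, see also \cite{Leh}.) If $H(Q|P)<\infty$, there is a progressive process $u$ such that $\tilde W:=W-\int_0^\cdot u_s\,ds$ is a $Q$-Brownian motion and $E_Q\int_0^T|u_s|^2ds=2H(Q|P)$.
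\end{enumerate}
The second half of the following lemma is the known argument of \cite{FU,DGW}.

\begin{lemma}\label{lem:transfer}
Let $X$ be a continuous $\mathbb{R}^m$-valued process on $\Omega$ such that, for every $t$,
\begin{equation}\label{eq:ae}
|X_t(\omega)-X_t(\eta)|\le L\|\omega-\eta\|_\infty\quad\text{for $P\otimes P$-almost all }(\omega,\eta).
\end{equation}
Then $X$ agrees almost surely with an $L$-Lipschitz map $\Omega\to C([0,T],\mathbb{R}^m)$, and its law $\mu$ satisfies $T_2(2TL^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ae} for rational $t$ and Fubini's theorem, every $\omega$ in a set $A$ of full measure satisfies $\|X(\omega)-X(\eta)\|_\infty\le L\|\omega-\eta\|_\infty$ for almost all $\eta$. For $\omega,\omega'\in A$ we get
\[
\|X(\omega)-X(\omega')\|_\infty\le L\big(\|\omega-\eta\|_\infty+\|\eta-\omega'\|_\infty\big)
\]
for a dense set of $\eta$. Letting $\eta\to\omega$ shows that $X$ is $L$-Lipschitz on the dense set $A$. Replace $X$ by its continuous extension from $A$.

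Given $\nu$ with $H(\nu|\mu)<\infty$, put $dQ:=\frac{d\nu}{d\mu}(X)\,dP$. Then $H(Q|P)=H(\nu|\mu)$, so (II) applies. Under $Q$ we have $X(W)\sim\nu$ and $X(\tilde W)\sim\mu$, whence
\[
\mathcal{W}_2(\mu,\nu)^2\le L^2E_Q\|W-\tilde W\|_\infty^2\le TL^2E_Q\int_0^T|u_s|^2ds=2TL^2H(\nu|\mu).\qedhere
\]
\end{proof}

Let $\omega\otimes_t\gamma:=\omega(\cdot\wedge t)+\gamma-\gamma(\cdot\wedge t)$ be the path which follows $\omega$ up to time $t$ and has the increments of $\gamma$ afterwards. For an $L$-Lipschitz function $f$ on $\Omega$, put
\[
E_tf(\omega):=\int_\Omega f(\omega\otimes_t\gamma)\,P(d\gamma).
\]
By independence of increments, $E_tf$ is a version of $E[f|\mathcal{F}_t]$. It is again $L$-Lipschitz, because $\|\omega\otimes_t\gamma-\eta\otimes_t\gamma\|_\infty\le\|\omega-\eta\|_\infty$, and it is continuous in $t$ by dominated convergence.

\subsection{Proof of Theorem \ref{thm:stop}}
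Fix $n$, let $t_k:=kT/n$, and define backwards in time
\[
S^n_T:=\Gamma_T,\qquad S^n_t:=\max\{\Gamma_t,\,E_tS^n_{t_k}\}\quad\text{for }t_{k-1}\le t<t_k.
\]
Both $E_t$ and the maximum preserve Lipschitz bounds, so every $S^n_t$ is $L_\Gamma$-Lipschitz. Almost all paths of $S^n$ are continuous, since the left limit at $t_k$ is $\max\{\Gamma_{t_k},S^n_{t_k}\}=S^n_{t_k}$.

This is the Snell recursion for finitely many dates, so $S^n_t$ is the optimal value when stopping is allowed only at $t$ and at later grid points. Rounding an arbitrary stopping time up to the grid gives
\[
0\le S_t-S^n_t\le E[\varepsilon_n|\mathcal{F}_t],\qquad\text{where }\varepsilon_n:=\sup_{|r-s|\le T/n}|\Gamma_r-\Gamma_s|.
\]
The function $\|\Gamma\|_\infty$ is Lipschitz on $\Omega$, hence square integrable, and so $\varepsilon_n\downarrow0$ in $L^2$. By Doob's inequality, $E\|S^n-S^{n'}\|_\infty^2\le4E[\varepsilon_n^2]$ for $n'\ge n$. Thus a subsequence of $(S^n)$ converges, almost surely and uniformly in $t$, to a continuous version of $S$. The limit inherits \eqref{eq:ae} with $L=L_\Gamma$, and Lemma \ref{lem:transfer} applies. \qed

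\subsection{Proof of Theorem \ref{thm:lip}}
Let $(Y,Z)$ be the solution from (I) and fix $t$. We verify \eqref{eq:ae} for $Y$ with $L=\Lambda$. Work on $(\Omega^2,P\otimes P)$, with coordinates $(W,W')$ and their completed filtration $(\mathcal{G}_s)$. The process
\[
B:=W'\otimes_tW
\]
is a $(\mathcal{G}_s)$-Brownian motion. It equals $W'$ on $[0,t]$, so $Y_t(B)=Y_t(W')$ almost surely. On $[t,T]$ we have $dB=dW$, so the distance $D:=\|W-B\|_\infty=\sup_{s\le t}|W_s-W_s'|$ is $\mathcal{G}_t$-measurable.

As $B$ has law $P$, we may substitute it for $W$ in \eqref{eq:bsde}. (The identity $(\int Z\,dW)(B)=\int Z(B)\,dB$ is clear for elementary $Z$, and both sides are isometries in $Z$.) Hence $U:=Y(W)-Y(B)$ and $V:=Z(W)-Z(B)$ satisfy, on $[t,T]$,
\[
dU_s=-\theta_s\big(L_gD+L_g|U_s|+K|V_s|\big)\,ds+V_s\,dW_s,\qquad|U_T|\le L_FD,
\]
where $\theta$ is progressive, $\mathbb{R}^m$-valued, and $|\theta|\le1$ by (A). Write $\hat x:=x/|x|$, with $\hat0:=0$, and let $p$ be the $\mathbb{R}^m$-valued solution of
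\[
dp_s=(p_s\cdot\theta_s)\big(L_g\hat U_s\,ds+K\hat V_s\,dW_s\big),\qquad p_t=\hat U_t.
\]
This equation is linear with bounded coefficients, so $\sup_s|p_s|\in L^2$. Moreover,
\begin{equation}\label{eq:p}
E\big[|p_s|\,\big|\,\mathcal{G}_t\big]\le e^{\kappa T}\quad\text{for }s\in[t,T].
\end{equation}
Indeed, if $m=1$, then $|p|$ is at most $e^{TL_g}$ times the stochastic exponential of $K\int_t^\cdot\theta\hat V\,dW$. For any $m$, the drift of $|p|^2$ is at most $(2L_g+K^2)|p|^2$, so $e^{-(2L_g+K^2)s}|p_s|^2$ is a supermartingale, and Jensen's inequality applies.

In the product rule for $p\cdot U$, the terms with $|U|$ and $|V|$ cancel, leaving the drift $-L_gD\,p\cdot\theta$. The local martingale part has an integrable supremum, as $D$, $\sup|p|$ and $\sup|U|$ are in $L^2$. Therefore, by \eqref{eq:p},
\[
|U_t|=p_t\cdot U_t=E\Big[p_T\cdot U_T+L_gD\int_t^Tp_s\cdot\theta_s\,ds\,\Big|\,\mathcal{G}_t\Big]\le(L_F+TL_g)e^{\kappa T}D.
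\]
Since $U_t=Y_t(W)-Y_t(W')$ and $D\le\|W-W'\|_\infty$, this proves \eqref{eq:ae}. By Lemma \ref{lem:transfer}, $Y$ is $\Lambda$-Lipschitz and its law satisfies $T_2(2T\Lambda^2)$. \qed

\section{The proof of Theorem \ref{thm:quad}}\label{sec:quad}

\emph{Existence and $T_2$.} Let $\pi$ be the projection of $\mathbb{R}^d$ onto the closed centered ball of radius $r:=2\sqrt d\,L_F$. The generator $g_t(\pi(z))$ is Lipschitz in $z$ and bounded, say by $M$. Let $(Y,Z)$ be the corresponding solution. The preceding proof, with $m=1$ and $L_g=0$, shows that $Y$ is $L_F$-Lipschitz and that its law satisfies $T_2(2TL_F^2)$. In particular $\|Y\|_\infty\le\text{const}+L_F\|W\|_\infty$ has all exponential moments. It suffices to prove that $|Z|\le r$, for then $(Y,Z)$ solves \eqref{eq:bsde}.

Fix $s<t$. We have $Y_t=y(W_{\cdot\wedge t})$ for the $L_F$-Lipschitz function $y:=E_tY_t$. By the equation, the $\mathcal{F}_s$-measurable variable $\xi:=y(W_{\cdot\wedge s})-Y_s$ satisfies
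\[
\Big|\int_s^tZ_v\,dW_v-\xi\Big|\le L_F\sup_{s\le v\le t}|W_v-W_s|+M(t-s).
\]
The integral has conditional mean zero, so subtracting $\xi$ can only increase its conditional second moment. Doob's inequality now gives
\[
E\Big[\int_s^t|Z_v|^2dv\,\Big|\,\mathcal{F}_s\Big]\le(t-s)\big(r+M\sqrt{t-s}\big)^2.
\]
Summing this over partitions of $[s,t]$ with vanishing mesh yields $E[1_A\int_s^t(|Z_v|^2-r^2)\,dv]\le0$ for all $A\in\mathcal{F}_s$. We may take $Z$ predictable, and the sets $A\times(s,t]$ form a semiring generating the predictable $\sigma$-field on $\Omega\times(0,T]$. Hence $|Z|\le r$ almost everywhere.

\smallskip
\emph{Uniqueness.} Let $\varepsilon>0$. Using (A) for small $w$ and (B) for the other $w$, we find $a>0$ such that
\[
|g_t(z+w)-g_t(z)|\le\varepsilon+\tfrac a2|w|^2\quad\text{for all }t\in[0,T],\ |z|\le r,\ w\in\mathbb{R}^d.
\]
Let $(Y',Z')$ be another solution in the stated class, and let $U$ be either $Y'-Y$ or $Y-Y'$. By It\^o's formula and the last display, with $z=Z_t$ and $w=Z_t'-Z_t$, the process $\exp(a(U_t+\varepsilon t))$ has nonnegative drift. Its supremum is integrable, so it is a submartingale. Since $U_T=0$, we get $U_t\le\varepsilon T$. Letting $\varepsilon\to0$ gives $Y'=Y$, and then $Z'=Z$. \qed

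\begin{remark}[Logarithmic Sobolev inequality]
In all three theorems the process is an $L$-Lipschitz map $X$ defined on the whole of $\Omega$. As observed in \cite{BT}, this also gives $\mathrm{Ent}(f(X_t)^2)\le2TL^2E|\nabla f(X_t)|^2$, where $\mathrm{Ent}(\zeta):=E[\zeta\log\zeta]-E[\zeta]\log E[\zeta]$. For $f\in C^1_b(\mathbb{R}^m)$ one needs only Gross's inequality \cite{Gro}: $\mathrm{Ent}(\varphi(G)^2)\le2E|\nabla\varphi(G)|^2$ for a standard Gaussian vector $G$ and Lipschitz $\varphi$. Indeed, the polygonal interpolation of $W$ with step $T/n$ is $A_nG$ for a linear map $A_n\colon\mathbb{R}^{nd}\to\Omega$ of norm at most $\sqrt T$. Take $\varphi=f\circ X_t\circ A_n$ and let $n\to\infty$.
\end{remark}

\section{Proof for SDEs}\label{sec:sde}

We combine the change of variables of \cite{BT} with the coupling of \cite{DGW,Pal,Ust}. We need the It\^o--Krylov formula \cite[Theorem 2.10.1]{Kry}: It\^o's formula holds for a continuous function whose weak derivatives $\partial_t,\partial_x,\partial_{xx}$ are locally bounded, along a diffusion with locally bounded coefficients whose diffusion coefficient is bounded away from zero.

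\begin{proof}[Proof of Theorem \ref{thm:sde}]
By continuity in $t$, we have $\sup_t|h_t(x)|\le c_2$ outside a null set of $x$. By the occupation formula no solution spends time in this set, so we may assume that $b$ is bounded. Put
\[
f_t(x):=\exp\Big(\int_x^\infty h_t(a)\,da-\int_{-\infty}^xh_t(a)\,da\Big),\qquad\Phi_t(x):=\int_0^xf_t(a)\,da.
\]
Then $e^{-c_1}\le f\le e^{c_1}$, and in the weak sense $\partial_xf=-2hf$ and, by Fubini's theorem, $|\partial_tf|\le c_3f$. In particular $b\,\partial_x\Phi+\frac12|\sigma|^2\partial_{xx}\Phi=0$. The It\^o--Krylov formula applies to $\Phi$ and to its inverse $\Psi_t:=\Phi_t^{-1}$. It shows that $X$ solves \eqref{eq:sde} if and only if $R_t:=\Phi_t(X_t)$ starts at $\Phi_0(x_0)$ and solves
\[
dR_t=\beta_t(R_t)\,dt+\gamma_t(R_t)\,dW_t,\qquad\beta_t:=(\partial_t\Phi_t)\circ\Psi_t,\quad\gamma_t:=(f_t\sigma_t)\circ\Psi_t.
\]
Since $\Psi_t'=1/f_t(\Psi_t)$, the function $\beta_t$ is $c_3$-Lipschitz and $\gamma_t$ is $\ell$-Lipschitz. Also $\beta_t(0)=0$ and $|\gamma|\le e^{c_1}\|\sigma\|_\infty$. Strong existence and uniqueness follow.

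Let $\mu$ be the law of $X$, and take $\nu,Q,u,\tilde W$ as in the proof of Lemma \ref{lem:transfer}. Under $Q$ we have $dR=(\beta(R)+\gamma(R)u)\,dt+\gamma(R)\,d\tilde W$. Let $\tilde R$ solve this equation without the term $\gamma u$, from the same initial value. The function $\phi(t):=E_Q\sup_{s\le t}|R_s-\tilde R_s|^2$ is finite because $\gamma$ is bounded and $\beta$ grows linearly. The inequalities of Cauchy--Schwarz and Doob give
\[
\phi(t)\le3(Tc_3^2+4\ell^2)\int_0^t\phi(s)\,ds+6Te^{2c_1}\|\sigma\|_\infty^2H(\nu|\mu).
\]
Under $Q$, the processes $\Psi_t(R_t)$ and $\Psi_t(\tilde R_t)$ have laws $\nu$ and $\mu$. Hence $\mathcal{W}_2(\mu,\nu)^2\le e^{2c_1}\phi(T)$, and Gronwall's lemma completes the proof.
\end{proof}

\section{Lower bounds for the constants}\label{sec:const}

We use the standard fact that $T_2(C)$ implies $\mathrm{Var}_\mu(f)\le C/2$ for every $1$-Lipschitz $f$. To see it, assume by truncation that $f$ is bounded, center it, and put $d\nu=(1+\varepsilon f)\,d\mu$. Then $\mathcal{W}_2(\mu,\nu)\ge\varepsilon\mathrm{Var}_\mu(f)$, while $H(\nu|\mu)=\frac12\varepsilon^2\mathrm{Var}_\mu(f)+O(\varepsilon^3)$ as $\varepsilon\downarrow0$. In the examples, $d=1$.

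\begin{example}[The factor $T$]
For $\Gamma=W$ we have $S=W$, and for $g=0$, $F=W_T$ we have $Y=W$. As $\mathrm{Var}(W_T)=T$, every admissible constant is at least $2T$. So Theorems \ref{thm:stop}--\ref{thm:quad} are sharp in this case, and the constant $2$ given by \cite{BT} fails for $T>1$.
\end{example}

\begin{example}[Systems]
Identify $\mathbb{R}^2$ with $\mathbb{C}$, let $K>0$, and take $g(y,z)=L_gy-iKz$ and $F=e^{iKW_T}/K$, so that $L_F=1$. By It\^o's formula the solution is
\[
Y_t=K^{-1}\exp\big(iKW_t+\kappa(T-t)\big),\qquad Z_t=iKY_t,\qquad\kappa=L_g+K^2/2.
\]
If the law of $Y$ satisfies $T_2(C)$, then adding the variances of the two coordinates gives
\[
C\ge E|Y_t-EY_t|^2=K^{-2}e^{2\kappa(T-t)}\big(1-e^{-K^2t}\big)\quad\text{for all }t\le T.
\]
Fixing $t>0$ and letting $T\to\infty$ shows that the rate $\kappa$ in Theorem \ref{thm:lip} cannot be lowered for $m\ge2$. For $T=1$, $g(y,z)=-5iz$ and $t=(\log2)/25$ we get $C\ge e^{25}/100$, whereas \cite[Theorem 1.3]{BT} asserts the smaller constant $72e^{10}$. The proof there removes the dependence on $z$ by a change of measure, which is in general possible only for $m=1$.
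\end{example}

\begin{example}[Forward equations]
For $T=1$, $b=0$ and $\sigma=2$ we have $\mathrm{Var}(X_1)=4$, so every admissible constant is at least $8$. The constant in \cite[Theorem 1.8]{BT} equals $6$ in this case.
\end{example}

\end{document}
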